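\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\begin{center}
\Large\textsc{Degrees of Freedom for Nonnegative Weights under Weak Identification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\footnotesize\textsc{Abstract.} We study the likelihood ratio test of the hypothesis that a nonnegative combination of noisy mean vectors is zero. The leading example asks whether a target group lies in the convex hull of donor groups. Chi-squared critical values with reduced degrees of freedom are known to be valid in two cases: when the weights are unrestricted, however weakly they are identified, and when the weights are restricted but multiply known coefficients. We show that these results cannot be combined. Even with independent Gaussian groups and known variances, the test that subtracts the active weights from the degrees of freedom can reject a true hypothesis with probability arbitrarily close to one half, at any conventional level. We then determine the correction. The degrees of freedom still center the statistic, but the chi-squared variance factor $2$ must be replaced by $1+\rho^{-2}$, where $\rho>0$ is the smallest correlation between the noisy vectors. We prove a finite-sample tail bound with this factor, free of identification and dimension conditions, and show that the factor is the best possible.

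\medskip
\noindent\textsc{Key words.} Weak Identification; Subvector Inference; Conditional Chi-Squared Test; Linear Inequalities; Synthetic Control

\medskip
\noindent\textsc{JEL Classification: C12, C21, C26}}

\section{Introduction}

Many econometric hypotheses assert that a linear system has a nonnegative solution, while the coefficients of the system are estimated. A synthetic control design requires the mean path of a target group to be a convex combination of the mean paths of donor groups, and every path is a sample average. An instrumental variables model with bounds on a nuisance coefficient has the same form. In both cases the solution is a nuisance parameter, and the data may say little about it.

In the Gaussian version of the problem, we observe a $T\times p$ matrix $X$ with mean $M$ and independent rows of known covariance $\Sigma$. The hypothesis is that $Mw=0$ for some weight vector $w\ge0$, and the likelihood ratio statistic is
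\begin{align*}
\Lambda=\min_{w\ge 0}\ \frac{\|Xw\|^2}{w'\Sigma w}.
\end{align*}
The projection test compares $\Lambda$ with a $\chi^2_T$ quantile. It is always valid, but it makes no allowance for fitting the weights.

Two results make such an allowance. When $w$ is unrestricted, Guggenberger, Kleibergen, Mavroeidis and Chen (2012) show that $T-p+1$ degrees of freedom suffice, regardless of identification strength. When $w$ is restricted and only the intercept of the system is estimated, Cox and Shi (2023) show that one may use the degrees of freedom $\hat k$ that remain after fitting. In general position, $\hat k$ equals $T+1$ minus the number of positive fitted weights. Cox, Shi and Shimizu (2025) extend this approach to estimated coefficients under a stable rank condition.

To our knowledge, it has remained open whether the reduction to $\hat k$ degrees of freedom is robust to weak identification, as it is for unrestricted weights. We answer this question. Define
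\begin{align*}
S=\frac{\Lambda-\hat k}{\sqrt\Lambda}\quad\text{and}\quad \kappa(\rho)=\sqrt{1+\rho^{-2}},
\end{align*}
and consider null models in which the correlations between the columns of $X$ are at least $\rho\in(0,1)$. Our main results show that for every $x>0$,
\begin{align}\label{intro}
1-\Phi(x)\ \le\ \sup P\{S\ge \kappa(\rho)x\}\ \le\ \exp(-x^2/2),
\end{align}
where the supremum is over these models and over all $T$ and $p$.

A chi-squared calibration treats $S$ as approximately $N(0,2)$. The lower bound in (\ref{intro}) shows that this calibration fails for every $\rho<1$. Its worst-case rejection probability at the $5\%$ level is at least $14.9\%$ for $\rho=1/2$, and the bound tends to $1/2$ as $\rho\to0$.

The upper bound shows that the degrees of freedom can still be subtracted. It yields a closed-form test that is valid in finite samples, with no tuning parameter, first-step confidence set or sample split. With many active weights, this test detects a noncentrality of order $\sqrt T$ where the projection test needs one of order $T$.

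Our results concern the Gaussian model with known Kronecker covariance, the setting of the finite-sample theory for unrestricted weights. We determine the sharp scale $\kappa(\rho)$, but not the exact supremum in (\ref{intro}).

\medskip
\noindent\textbf{Related Literature.} Data-dependent degrees of freedom for inequality hypotheses were developed by Al Mohamad, van Zwet, Cator and Goeman (2020) and Cox and Shi (2023). Canen and Song (2025) use them to test a given simplex-valued weight, which avoids minimization over the weight. Cox, Shi and Shimizu (2025) is the closest work on the minimized statistic. Our counterexample concerns the likelihood ratio version of the test outside their asymptotic framework, and does not contradict their theorems. Liu (2025) studies inference with partially identified donor weights.

The finite-sample theory for unrestricted nuisance parameters is in Guggenberger, Kleibergen and Mavroeidis (2019). Other identification-robust approaches use projection (Dufour and Taamouti (2005)), a first-step confidence set (Chaudhuri and Zivot (2011)), curvature bounds (Andrews and Mikusheva (2016)), or sample splitting (Bai et al.\ (2026)). They do not describe the behavior of $\Lambda$ relative to $\hat k$.

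Our proof borrows three ideas. Conditioning on the part of the data that is independent of the moment vector at the true parameter is familiar from Moreira (2003). Meyer and Woodroofe (2000) interpret the dimension of the active face as a divergence, and Bellec and Zhang (2021) study the fluctuations of the resulting Stein identity. Gaussian changes of variables along nonlinear maps go back to Ramer (1974), and we use the monotone version due to McCann (1997). The additional step here is to apply these ideas to a nonconvex problem, by moving only the moment vector at the true weight.

Section \ref{sec:setup} introduces the model. Section \ref{sec:fail} establishes the failure of the conditional chi-squared test. Section \ref{sec:valid} gives the corrected test, its sharpness and its power. Section \ref{sec:concl} concludes. All proofs are in the Supplemental Note.

\section{Testing with Nonnegative Weights}\label{sec:setup}

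\subsection{The Set-Up}

We observe $X=M+U$, where $M$ is an unknown $T\times p$ matrix and the rows of $U$ are i.i.d.\ $N(0,\Sigma)$. The matrix $\Sigma$ is known and may be singular. Let $J=\{j:\Sigma_{jj}>0\}$ be the set of noisy columns.

\begin{assumption}\label{as}
The set $J$ is nonempty, and $w'\Sigma w>0$ for every $w\in\R^p_+$ with $w_j>0$ for some $j\in J$.
\end{assumption}

The assumption holds if $\Sigma$ is positive definite. It also holds if
\begin{align*}
\rho_{\min}=\min_{i,j\in J}\frac{\Sigma_{ij}}{\sqrt{\Sigma_{ii}\Sigma_{jj}}}
\end{align*}
is positive. With $\W=\{w\in\R_+^p:w'\Sigma w=1\}$, the null hypothesis is
\begin{align}\label{null}
H_0:\ Mw_0=0\ \text{ for some } w_0\in\W.
\end{align}
We impose no other restriction on $M$. In particular, $w_0$ need not be unique, and $p$ may exceed $T$.

\begin{example}[Synthetic Control with Estimated Group Means]\label{ex:sc}
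Let $\hat\mu_j\sim N(\mu_j,\sigma_j^2\Omega)$, $j=0,1,\dots,p$, be independent mean paths over $T$ periods, with $\sigma_0>0$ and $\Omega$ positive definite. Group $0$ is the target and the others are donors. Take $\Omega^{-1/2}(\hat\mu_j-\hat\mu_0)$ as the $j$-th column of $X$. Then
\begin{align*}
\Sigma=\sigma_0^2\mathbf 1\mathbf 1'+\mathrm{diag}(\sigma_1^2,\dots,\sigma_p^2),
\end{align*}
and $H_0$ says that $\mu_0$ is a convex combination of $\mu_1,\dots,\mu_p$. This is the population form of the fit condition of Abadie, Diamond and Hainmueller (2010). Here $\rho_{\min}>0$, and $\rho_{\min}=1/2$ if $p\ge2$ and all variances are equal. A hypothesis on treatment effects is tested by subtracting the hypothesized effects from the post-treatment entries of $\hat\mu_0$. $\blacksquare$
\end{example}

\begin{example}[Instrumental Variables with Bounded Nuisance Coefficients]
Consider a homoskedastic Gaussian model with $T$ instruments and a known, positive definite reduced-form covariance. Fix the coefficient of interest at its null value, and suppose that the nuisance coefficients lie in a polytope with vertices $\gamma_1,\dots,\gamma_p$. Take the $j$-th column of $X$ to be the vector of sample moments at $\gamma_j$, computed with orthonormalized instruments. Then $\Lambda$ is the subvector Anderson--Rubin statistic over the polytope. Moment inequalities are covered as well, by appending noiseless columns for the slack variables. $\blacksquare$
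\end{example}

\subsection{The Statistic and Its Degrees of Freedom}

Define
\begin{align*}
\Lambda=\min_{w\in\W}\|Xw\|^2.
\end{align*}
The minimum is attained. The coordinates in $J$ range over a compact set by Assumption \ref{as}, and minimization over the other coordinates is a projection onto a finitely generated cone. Let $\hat w$ be any measurable choice of minimizer, and let $\hat X$ consist of the columns of $X$ with $\hat w_j>0$. We set
\begin{align*}
\hat k=T+1-\mathrm{rank}(\hat X)\quad\text{and}\quad S=\frac{\Lambda-\hat k}{\sqrt\Lambda}.
\end{align*}
When $\Lambda>0$, we have $1\le\hat k\le T$. When $\Lambda=0$, we set $S=-\infty$.

The \emph{conditional chi-squared test} rejects when
\begin{align}\label{cc}
\Lambda>\chi^2_{\hat k,1-\alpha},
\end{align}
where $\chi^2_{k,1-\alpha}$ is the $(1-\alpha)$-quantile of $\chi^2_k$. If $\rho_{\min}=1$, then $\Lambda$ is the squared distance from a standard normal vector to a fixed polyhedron, and (\ref{cc}) has level $\alpha$ by Cox and Shi (2023). The question is what happens when $\rho_{\min}<1$.

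\section{The Failure of the Conditional Chi-Squared Test}\label{sec:fail}

\subsection{A Design with One Noisy Donor}

Fix angles $0<\psi_*<\vartheta<\pi/2$. In Example \ref{ex:sc}, take $\Omega=I_T$, $p=T+1$, and
\begin{align}\label{design}
(\mu_0,\sigma_0)=(0,1),\quad(\mu_p,\sigma_p)=(0,\tan\vartheta),\quad(\mu_j,\sigma_j)=(\ell e_j,0),\ j\le T,
\end{align}
where $e_j$ is the $j$-th unit vector and
\begin{align*}
\ell=\frac{T\sin\vartheta}{\sqrt{2\pi}\,\sin\psi_*}.
\end{align*}
Donor $p$ matches the target exactly but is measured with noise. The other donors are measured without noise. The null hypothesis holds, the true weight is unique, and $\rho_{\min}=\cos\vartheta$.

\begin{proposition}\label{prop:limit}
Under (\ref{design}), for any measurable choice of minimizer, as $T\to\infty$,
\begin{align*}
\frac{\Lambda}{T}\to_P\frac12,\quad\frac{\hat k}{T}\to_P\frac12,\quad\text{and}\quad S\to_d N\big(0,\ 1+\sec^2\psi_*\big).
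\end{align*}
\end{proposition}

The fitted weight uses about half of the noiseless donors to absorb noise. As a result, it stays at the angle $\psi_*$ from the true weight in the inner product given by $\Sigma$. A shift of weight between donor $p$ and the others changes both the noise vector and the amount of noise that can be absorbed. Optimizing over this shift adds $\tan^2\psi_*$ to the chi-squared variance factor $2$.

\subsection{Lower Bounds on Size}

For $\rho\in(0,1)$, let $\mathcal P(\rho)$ be the collection of models in Example \ref{ex:sc}, over all $T$ and $p$, such that $H_0$ holds, every $\sigma_j$ is positive, and $\rho_{\min}\ge\rho$. Write $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:lower}
Let $\rho\in(0,1)$. Then the following statements hold.

(i) For every $x>0$, $\ \sup_{P\in\mathcal P(\rho)}P\{S>x\}\ge1-\Phi(x/\kappa(\rho))$.

(ii) For every $\alpha\in(0,1/2)$,
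\begin{align*}
\sup_{P\in\mathcal P(\rho)}P\big\{\Lambda>\chi^2_{\hat k,1-\alpha}\big\}\ \ge\ 1-\Phi\left(z_\alpha\sqrt{\frac{2\rho^2}{1+\rho^2}}\right)\ >\ \alpha .
\end{align*}
\end{theorem}

Thus the conditional chi-squared test is invalid as soon as imperfect correlation between the columns is allowed. Letting $\rho\to0$ shows that its size over all independent Gaussian group designs is at least $1/2$. No smaller nominal level repairs the test.

\section{A Valid Test with Reduced Degrees of Freedom}\label{sec:valid}

\subsection{A Finite-Sample Bound}

Define the smallest correlation between the fitted combination and a noisy column:
\begin{align*}
\hat\rho=\min_{j\in J}\frac{(\Sigma\hat w)_j}{\sqrt{\Sigma_{jj}}}.
\end{align*}

\begin{theorem}\label{thm:upper}
Suppose that Assumption \ref{as} and $H_0$ hold. Then, for every $\rho\in(0,1]$ and $x>0$,
\begin{align*}
P\{S\ge\kappa(\rho)x\ \text{ and }\ \hat\rho\ge\rho\}\le\exp(-x^2/2).
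\end{align*}
If $\rho_{\min}\ge\rho$, then $\hat\rho\ge\rho$ always, so that $P\{S\ge\kappa(\rho)x\}\le\exp(-x^2/2)$.
\end{theorem}

When $\rho_{\min}>0$, the test that rejects if
\begin{align}\label{test}
\Lambda\ \ge\ \hat k+\sqrt{2\,(1+\rho_{\min}^{-2})\log(1/\alpha)\,\Lambda}
\end{align}
therefore has level $\alpha$ for every $T$ and $p$, whatever the strength of identification. If $\rho_{\min}\le0$, one can fix $\rho$ in advance and use the first statement.

Here is an informal explanation of the constant. Let $Z=Xw_0$, $r=X\hat w$ and $c=\hat w'\Sigma w_0$. Since a move toward $w_0$ cannot improve the fit, we have $c\Lambda\le r'Z$. Stein's identity suggests that $r'Z$ is centered near $c\hat k$, with variance near $(1+c^2)\hat k$. Dividing by $c$ gives the factor $1+c^{-2}$. The proof replaces this calculation by a change of variables, which also handles the jumps of $\hat w$.

\subsection{Sharpness}

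Theorems \ref{thm:lower} and \ref{thm:upper} give (\ref{intro}) and the following corollary.

\begin{corollary}\label{cor}
Let $\rho\in(0,1)$, and let $x_\alpha(\rho)$ be the infimum of the numbers $x>0$ such that $P\{S>x\}\le\alpha$ for all $P\in\mathcal P(\rho)$. Then, for $\alpha\in(0,1/2)$,
\begin{align*}
\kappa(\rho)\,z_\alpha\ \le\ x_\alpha(\rho)\ \le\ \kappa(\rho)\sqrt{2\log(1/\alpha)}.
\end{align*}
The ratio of the two bounds tends to one as $\alpha\to0$. In particular, $\kappa(\rho)$ cannot be replaced by a smaller constant in Theorem \ref{thm:upper}.
\end{corollary}

At $\alpha=0.05$ the ratio is $1.49$, for every $\rho$.

\subsection{Comparison with Projection}

The next result describes the statistic under strongly identified alternatives.

\begin{proposition}\label{prop:power}
Suppose that $p\le T$ and $\Sigma$ is positive definite. Let $w^\circ\in\W$ have positive entries, let $M^\circ$ have rank $p-1$ with $M^\circ w^\circ=0$, and let $m\in\R^T$ be orthogonal to the columns of $M^\circ$. If $M=hM^\circ+m(\Sigma w^\circ)'$ and $h\to\infty$, then $P\{\hat k=T-p+1\}\to1$, and $\Lambda$ converges in distribution to a $\chi^2_{T-p+1}$ variable with noncentrality $\|m\|^2$.
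\end{proposition}

Consider this limit with $T=2p$ large and $\rho_{\min}$ bounded away from zero. Then $\Lambda=T/2+\|m\|^2+O_P(\sqrt T+\|m\|)$. The power of (\ref{test}) tends to one whenever $\|m\|^2/\sqrt T\to\infty$, while the power of the projection test tends to zero whenever $\|m\|^2\le T/4$.

For instance, with $T=400$, $\hat k=200$, $\rho_{\min}=1/2$ and $\alpha=0.05$, the critical value for $\Lambda$ in (\ref{test}) is $294$. The projection value is $448$, and the invalid value in (\ref{cc}) is $234$. When few weights are active, the projection value is smaller than ours. Running both tests at level $\alpha/2$ covers both cases.

\section{Conclusion}\label{sec:concl}

Reducing the degrees of freedom is robust to weak identification for unrestricted nuisance parameters, but the corresponding chi-squared test is not robust for nonnegative weights. The active weights still give a valid centering. What changes is the scale, and its worst case is determined by the smallest correlation between the estimated coefficient vectors.

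Three questions remain: the exact supremum in (\ref{intro}), the order of the correction needed when $\hat\rho$ is near zero or negative, and the extension to covariances without Kronecker structure.

\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em}
\item Abadie, A., Diamond, A. and Hainmueller, J. (2010). Synthetic control methods for comparative case studies. \emph{Journal of the American Statistical Association}, 105, 493--505.
\item Al Mohamad, D., van Zwet, E., Cator, E. and Goeman, J. (2020). Adaptive critical value for constrained likelihood ratio testing. \emph{Biometrika}, 107, 677--688.
\item Andrews, I. and Mikusheva, A. (2016). A geometric approach to nonlinear econometric models. \emph{Econometrica}, 84, 1249--1264.
\item Bai, Y., Ponomarev, K., Santos, A., Shaikh, A., Tabord-Meehan, M. and Torgovitsky, A. (2026). Inference for linear systems with unknown coefficients. Working paper.
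\item Bellec, P. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Annals of Statistics}, 49, 1864--1903.
\item Canen, N. and Song, K. (2025). Simple inference on a simplex-valued weight. arXiv:2501.15692.
\item Chaudhuri, S. and Zivot, E. (2011). A new method of projection-based inference in GMM with weakly identified nuisance parameters. \emph{Journal of Econometrics}, 164, 239--251.
\item Cox, G. and Shi, X. (2023). Simple adaptive size-exact testing for full-vector and subvector inference in moment inequality models. \emph{Review of Economic Studies}, 90, 201--228.
\item Cox, G., Shi, X. and Shimizu, Y. (2025). Testing inequalities linear in nuisance parameters. Working paper.
\item Dufour, J.-M. and Taamouti, M. (2005). Projection-based statistical inference in linear structural models with possibly weak instruments. \emph{Econometrica}, 73, 1351--1365.
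\item Guggenberger, P., Kleibergen, F. and Mavroeidis, S. (2019). A more powerful subvector Anderson Rubin test in linear instrumental variables regression. \emph{Quantitative Economics}, 10, 487--526.
\item Guggenberger, P., Kleibergen, F., Mavroeidis, S. and Chen, L. (2012). On the asymptotic sizes of subset Anderson--Rubin and Lagrange multiplier tests in linear instrumental variables regression. \emph{Econometrica}, 80, 2649--2666.
\item Liu, Y. (2025). Synthetic parallel trends. arXiv:2511.05870.
\item McCann, R. (1997). A convexity principle for interacting gases. \emph{Advances in Mathematics}, 128, 153--179.
\item Meyer, M. and Woodroofe, M. (2000). On the degrees of freedom in shape-restricted regression. \emph{Annals of Statistics}, 28, 1083--1104.
\item Moreira, M. (2003). A conditional likelihood ratio test for structural models. \emph{Econometrica}, 71, 1027--1048.
\item Ramer, R. (1974). On nonlinear transformations of Gaussian measures. \emph{Journal of Functional Analysis}, 15, 166--187.
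\item van der Vaart, A. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\end{list}}

\newpage
\appendix
\begin{center}
\Large\textsc{Supplemental Note}
\end{center}

\section{Proofs of the Results in Section \ref{sec:fail}}

Let $\nu=1/\sqrt{2\pi}$ and $L=\nu T/\sin\psi_*$. We write $N^+$ and $N^-$ for the coordinatewise positive and negative parts of a vector $N$.

\begin{lemma}\label{lem:repar}
Under (\ref{design}), there are independent $N(0,I_T)$ vectors $Z$ and $\tilde Z$ such that, with $N(\psi)=Z\cos\psi+\tilde Z\sin\psi$,
\begin{align}\label{repar}
\Lambda=\min\big\{\|N(\psi)+b\|^2:\ \psi\in[0,\vartheta],\ b\in\R_+^T,\ \mathbf 1'b=L\sin\psi\big\}.
\end{align}
The weight corresponding to $(\psi,b)$ has $w_j=b_j/\ell$ for $j\le T$, and $w_p>0$ if and only if $\psi<\vartheta$.
\end{lemma}

\noindent\textbf{Proof:} The columns of $X$ are $X_j=\ell e_j-g$ for $j\le T$ and $X_p=\tilde g\tan\vartheta-g$, where $g$ and $\tilde g$ are independent $N(0,I_T)$ vectors. Put
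\begin{align*}
Z=\tilde g\sin\vartheta-g\cos\vartheta\quad\text{and}\quad\tilde Z=-\tilde g\cos\vartheta-g\sin\vartheta.
\end{align*}
These are independent $N(0,I_T)$ vectors, $X_p=Z/\cos\vartheta$, and $-g=N(\vartheta)$. With $s=\sum_{j\le T}w_j$ and $b=\ell(w_1,\dots,w_T)'$,
\begin{align*}
Xw=b+\left(\frac{w_p}{\cos\vartheta}+s\cos\vartheta\right)Z+(s\sin\vartheta)\,\tilde Z.
\end{align*}
The condition $w'\Sigma w=1$ says that the coefficients of $Z$ and $\tilde Z$ are $\cos\psi$ and $\sin\psi$ for some $\psi$. Solving gives
\begin{align*}
s=\frac{\sin\psi}{\sin\vartheta}\quad\text{and}\quad w_p=\frac{\cos\vartheta\,\sin(\vartheta-\psi)}{\sin\vartheta}.
\end{align*}
Both are nonnegative exactly when $\psi\in[0,\vartheta]$, and $\mathbf 1'b=\ell s=L\sin\psi$. $\blacksquare$\medskip

Let $(\hat\psi,\hat b)$ be the minimizer in (\ref{repar}) that corresponds to $\hat w$.

\begin{lemma}\label{lem:cons}
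As $T\to\infty$, we have $\hat\psi\to_P\psi_*$ and $\Lambda/T\to_P1/2$.
\end{lemma}

\noindent\textbf{Proof:} By the uniform law of large numbers, $\|N^\pm(\psi)\|^2/T\to_P1/2$ and $\mathbf 1'N^-(\psi)/T\to_P\nu$, uniformly in $\psi$. For any $N$ and $b\ge0$,
\begin{align*}
\|N+b\|^2=\|N^+\|^2+\|b-N^-\|^2+2b'N^+\ge\|N^+\|^2+\frac{(\mathbf 1'b-\mathbf 1'N^-)^2}{T}.
\end{align*}
Hence
\begin{align*}
\frac\Lambda T\ge\frac12+\nu^2\left(\frac{\sin\hat\psi}{\sin\psi_*}-1\right)^2+o_P(1).
\end{align*}
The feasible choice $\psi=\psi_*$ and $b=\nu T\,N^-(\psi_*)/\mathbf 1'N^-(\psi_*)$ gives $\Lambda/T\le1/2+o_P(1)$. Both claims follow, because the sine is strictly increasing on $[0,\vartheta]$. $\blacksquare$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:limit}:} By Lemma \ref{lem:cons}, we may work on the event $0<\hat\psi<\vartheta$. Minimization over $b$ at $\hat\psi$ gives a multiplier $\hat\theta$ such that
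\begin{align}\label{kktb}
\hat b_i=(\hat\theta-N_i(\hat\psi))^+\quad\text{and}\quad r_i:=N_i(\hat\psi)+\hat b_i=\max\{N_i(\hat\psi),\hat\theta\}.
\end{align}
For a standard normal $N$ with density $\phi$, let
\begin{align*}
q(\theta)=\E(\theta-N)^+=\theta\Phi(\theta)+\phi(\theta).
\end{align*}
This function is strictly increasing and $q(0)=\nu$. We have $\mathbf 1'\hat b/T=L\sin\hat\psi/T\to_P\nu$. The uniform law of large numbers at $\theta=\pm\varepsilon$, together with monotonicity in $\theta$, gives $\hat\theta\to_P0$.

Let $\dot N(\psi)=-Z\sin\psi+\tilde Z\cos\psi$. For fixed $\psi$, this is a standard normal vector independent of $N(\psi)$. The path $\psi\mapsto(\psi,\hat b\sin\psi/\sin\hat\psi)$ is feasible in (\ref{repar}), so the objective has derivative zero along it at $\hat\psi$:
\begin{align*}
r'\dot N(\hat\psi)+\cot\hat\psi\;r'\hat b=0.
\end{align*}
By (\ref{kktb}), $r'\hat b=\hat\theta\,\mathbf 1'\hat b=\hat\theta L\sin\hat\psi$. Therefore,
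\begin{align}\label{theta}
\hat\theta L\cos\hat\psi=-\sum_{i=1}^Tf_i(\hat\psi,\hat\theta),\quad\text{where } f_i(\psi,\theta)=\max\{N_i(\psi),\theta\}\,\dot N_i(\psi).
\end{align}

Next we compute $\hat k$. The active columns are $X_p$ and the $X_i$ with $N_i(\hat\psi)<\hat\theta$. The number of the latter is $T/2+o_P(T)$, by the Glivenko--Cantelli theorem for half-planes. Almost surely, $X_p$ and any collection of fewer than $T$ other columns are linearly independent. Indeed, the Gram determinant is a polynomial in $(g,\tilde g)$ that does not vanish identically, as one sees by setting $g=0$. Thus, with probability approaching one, $\hat k=\#\{i:N_i(\hat\psi)\ge\hat\theta\}$. This gives $\hat k/T\to_P1/2$ and
\begin{align}\label{excess}
\Lambda-\hat k=\sum_{i=1}^Th_i(\hat\psi,\hat\theta),
\end{align}
where
\begin{align*}
h_i(\psi,\theta)=(N_i^2(\psi)-1)\,1\{N_i(\psi)\ge\theta\}+\theta^2\,1\{N_i(\psi)<\theta\}.
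\end{align*}

For fixed $(\psi,\theta)$, we have $\E f_i=0$ and $\E h_i=\theta\phi(\theta)+\theta^2\Phi(\theta)=\theta q(\theta)$. Restrict $\theta$ to $[-1,1]$. As functions of $(Z_i,\tilde Z_i)$, both $f_i$ and $h_i$ are quadratic polynomials on each of two complementary half-planes. They form VC-subgraph classes with a square-integrable envelope, and hence Donsker classes. They are also continuous in $(\psi,\theta)$ in $L^2$. By Lemma 19.24 of van der Vaart (1998), the centered sums at $(\hat\psi,\hat\theta)$ differ from those at $(\psi_*,0)$ by $o_P(\sqrt T)$.

Write $N_i$ and $\dot N_i$ for the values at $\psi_*$. Since $T/L=\sin\psi_*/\nu$ and $q(\hat\theta)\to_P\nu$, equation (\ref{theta}) yields
\begin{align*}
T\hat\theta q(\hat\theta)=-\tan\psi_*\sum_{i=1}^TN_i^+\dot N_i+o_P(\sqrt T).
\end{align*}
Substituting into (\ref{excess}), we obtain
\begin{align*}
\Lambda-\hat k=\sum_{i=1}^T\Big\{(N_i^2-1)\,1\{N_i\ge0\}-\tan\psi_*\,N_i^+\dot N_i\Big\}+o_P(\sqrt T).
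\end{align*}
The two terms in braces are centered and uncorrelated, with variances $1$ and $\tan^2\psi_*/2$. The central limit theorem and $\Lambda/T\to_P1/2$ give $S\to_dN(0,2+\tan^2\psi_*)$, and $2+\tan^2\psi_*=1+\sec^2\psi_*$. $\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:lower}:} Choose $\psi_*<\vartheta<\arccos\rho$, and let $v^2=1+\sec^2\psi_*$. In design (\ref{design}), select a minimizer with the largest value of $\hat k$. Proposition \ref{prop:limit} and the expansion $\chi^2_{k,1-\alpha}=k+z_\alpha\sqrt{2k}+o(\sqrt k)$ give, as $T\to\infty$,
\begin{align}\label{lims}
P\{S>x\}\to1-\Phi(x/v)\quad\text{and}\quad P\{\Lambda>\chi^2_{\hat k,1-\alpha}\}\to1-\Phi(\sqrt2z_\alpha/v).
\end{align}

It remains to make all variances positive. Fix $T$ and add independent noise $\eta g_j$, with $g_j\sim N(0,I_T)$, to each donor $j\le T$. For small $\eta>0$, the resulting model belongs to $\mathcal P(\rho)$. Mark its statistics with the subscript $\eta$.

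Normalize the weights to lie in the simplex. As $\eta\to0$, the objective $\|X_\eta w\|^2/w'\Sigma_\eta w$ converges uniformly on the simplex. Hence $\Lambda_\eta\to\Lambda$, and every limit point of minimizers is a minimizer for $\eta=0$. Along a convergent sequence of minimizers, the supports eventually contain the support of the limit. Since rank is lower semicontinuous, we have $\hat k_\eta\le\hat k$ for all small $\eta$.

Thus, whenever one of the two strict inequalities in (\ref{lims}) holds at $\eta=0$, it holds for all small $\eta$. By Fatou's lemma, the suprema over $\mathcal P(\rho)$ are at least the corresponding probabilities at $\eta=0$. Now let $T\to\infty$, and then let $\psi_*\uparrow\arccos\rho$, so that $v\to\kappa(\rho)$. The last inequality in (ii) holds because $z_\alpha>0$ and $\rho<1$. $\blacksquare$

\section{Proofs of the Results in Section \ref{sec:valid}}

We use Aleksandrov's theorem and the monotone change of variables formula (McCann (1997, Section 4)) in the following form.

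\begin{lemma}\label{lem:mccann}
Let $V:\R^T\to\R$ be convex. For almost every $z$, there are a vector $\nabla V(z)$ and a positive semidefinite matrix $D^2V(z)$ such that
\begin{align*}
V(z+\Delta)=V(z)+\nabla V(z)'\Delta+\tfrac12\Delta'D^2V(z)\Delta+o(\|\Delta\|^2).
\end{align*}
Moreover, for every Borel function $f\ge0$,
\begin{align*}
\int f(\nabla V(z))\det D^2V(z)\,dz\le\int f(y)\,dy.
\end{align*}
\end{lemma}

From here through the proof of Theorem \ref{thm:upper}, suppose that Assumption \ref{as} and $H_0$ hold, and fix $w_0$ as in (\ref{null}). Define
\begin{align*}
Z=Xw_0,\quad\beta=\Sigma w_0,\quad\text{and}\quad Y=X-Z\beta'.
\end{align*}
Then $Z\sim N(0,I_T)$ and $Yw_0=0$. The Gaussian variables $Y$ and $Z$ are uncorrelated, and hence independent. We fix the value of $Y$ and regard the statistic as a function of $Z$:
\begin{align*}
\Lambda(z)=\min_{w\in\W}\|Yw+(\beta'w)z\|^2.
\end{align*}
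Note that $|\beta'w|\le1$ on $\W$ by the Cauchy--Schwarz inequality.

For $a>0$, let $H(t)=t/2$ for $0\le t\le a^2$ and $H(t)=a\sqrt t-a^2/2$ for $t>a^2$. This function is increasing, concave and continuously differentiable. Define
\begin{align*}
V(z)=\tfrac12\|z\|^2-H(\Lambda(z)).
\end{align*}

\begin{lemma}\label{lem:convex}
The function $V$ is convex.
\end{lemma}

\noindent\textbf{Proof:} The gradient of $y\mapsto H(\|y\|^2)$ is the projection of $y$ onto the ball of radius $a$, so it is $1$-Lipschitz. For each $w\in\W$, the function $z\mapsto H(\|Yw+(\beta'w)z\|^2)$ therefore has a $1$-Lipschitz gradient. Subtracting it from $\|z\|^2/2$ gives a convex function. Since $H$ is increasing, $V$ is the maximum of these convex functions over $w\in\W$. $\blacksquare$

\begin{lemma}\label{lem:local}
Fix $z$ with $\Lambda=\Lambda(z)>0$, and let $X=Y+z\beta'$. Let $\hat w$ be a minimizer, and put $r=X\hat w$ and $c=\beta'\hat w$. Then the following statements hold.

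(i) $r'z\ge c\Lambda$.

(ii) If $c>0$, there is an orthogonal projection $\Pi$ of rank at most $\hat k$ such that, as $\Delta\to0$,
\begin{align*}
\Lambda(z+\Delta)\le\Lambda+2c\,r'\Delta+c^2\|\Pi\Delta\|^2+O(\|\Delta\|^3).
\end{align*}
\end{lemma}

\noindent\textbf{Proof:} (i) The function $w\mapsto\|Xw\|^2-\Lambda\,w'\Sigma w$ is nonnegative on $\R^p_+$ and vanishes at $\hat w$. Hence
\begin{align}\label{foc}
r'Xv\ge\Lambda\,\hat w'\Sigma v
\end{align}
whenever $\hat w+tv\ge0$ for small $t>0$. Take $v=w_0$ and use $Xw_0=z$.

(ii) Let $F$ be the space of vectors $v$ that vanish outside the support of $\hat w$ and satisfy $\hat w'\Sigma v=0$. Applying (\ref{foc}) to $\pm v$ gives $r'Xv=0$ for $v\in F$. The column space of $\hat X$ is therefore the orthogonal sum of $XF$ and the span of $r\neq0$. It follows that $\dim XF=T-\hat k$.

Define a linear map on $F$ by $Av=cXv+(\beta'v)r$. By orthogonality,
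\begin{align}\label{A}
\|Av\|^2=c^2\|Xv\|^2+(\beta'v)^2\Lambda\ge c^2\|Xv\|^2.
\end{align}
Since $c>0$, this implies $\dim AF\ge T-\hat k$. Let $Q$ be the orthogonal projection onto $AF$, and let $\Pi=I_T-Q$. Then $\Pi$ has rank at most $\hat k$.

Choose $v=v(\Delta)\in F$, linear in $\Delta$, such that $Av=-c^2Q\Delta$. For small $\Delta$, the vector $\hat w+v$ is nonnegative, and
\begin{align*}
(\hat w+v)'\Sigma(\hat w+v)=1+v'\Sigma v\ge1.
\end{align*}
Using it as a trial weight for the data matrix $X+\Delta\beta'$, we find that
\begin{align*}
\Lambda(z+\Delta)&\le\|r+c\Delta+Xv+(\beta'v)\Delta\|^2\\
&=\Lambda+2c\,r'\Delta+c^2\|\Delta\|^2+2\Delta'Av+\|Xv\|^2+O(\|\Delta\|^3).
\end{align*}
Here $2\Delta'Av=-2c^2\|Q\Delta\|^2$, and $\|Xv\|^2\le c^2\|Q\Delta\|^2$ by (\ref{A}). Since $\|\Delta\|^2-\|Q\Delta\|^2=\|\Pi\Delta\|^2$, the claim follows. $\blacksquare$

\begin{proposition}\label{prop:exp}
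Let $c=\hat w'\Sigma w_0$. For every $a>0$,
\begin{align*}
\E\left[1\{\Lambda>a^2,\ c>0\}\,\exp\left\{c^2\Big(a\sqrt\Lambda-\frac{a^2}2\Big)\right\}\left(1-\frac{ac^2}{\sqrt\Lambda}\right)^{\hat k}\right]\le1.
\end{align*}
\end{proposition}

\noindent\textbf{Proof:} Fix $Y$, and let $z$ be a point at which the expansion in Lemma \ref{lem:mccann} holds, $\Lambda(z)>a^2$, and $c>0$. Put $\tau=a/\sqrt\Lambda<1$, so that $H'(\Lambda)=\tau/2$. Concavity of $H$ gives
\begin{align*}
H(\Lambda(z+\Delta))\le H(\Lambda)+\frac\tau2\big(\Lambda(z+\Delta)-\Lambda\big).
\end{align*}
Combining this with Lemma \ref{lem:local}(ii), we obtain
\begin{align*}
V(z+\Delta)\ge V(z)+(z-\tau cr)'\Delta+\tfrac12\Delta'(I_T-\tau c^2\Pi)\Delta-O(\|\Delta\|^3).
\end{align*}
Comparison with the expansion of $V$ shows that $\nabla V(z)=z-\tau cr$ and $D^2V(z)\succeq I_T-\tau c^2\Pi$. Since $\tau c^2<1$ and $\Pi$ has rank at most $\hat k$,
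\begin{align}\label{det}
\det D^2V(z)\ge(1-\tau c^2)^{\hat k}.
\end{align}
Let $\phi_T$ be the $N(0,I_T)$ density. By Lemma \ref{lem:local}(i) and $\|r\|^2=\Lambda$,
\begin{align}\label{dens}
\frac{\phi_T(\nabla V(z))}{\phi_T(z)}=\exp\left(\tau c\,r'z-\frac{\tau^2c^2\Lambda}2\right)\ge\exp\left\{c^2\Big(a\sqrt\Lambda-\frac{a^2}2\Big)\right\}.
\end{align}
By Lemma \ref{lem:convex}, we may apply Lemma \ref{lem:mccann} with $f=\phi_T$. Discard the nonnegative contribution of the points not considered above, and use (\ref{det}) and (\ref{dens}). This proves the inequality conditional on $Y$. Taking expectations completes the proof. $\blacksquare$\medskip

\noindent\textbf{Proof of Theorem \ref{thm:upper}:} For $w\in\W$, the triangle inequality gives $\sum_{j\in J}w_j\sqrt{\Sigma_{jj}}\ge1$. The rows of $\Sigma$ outside $J$ are zero. Thus, on the event $\hat\rho\ge\rho$,
\begin{align*}
c=\sum_{j\in J}w_{0,j}(\Sigma\hat w)_j\ge\rho\sum_{j\in J}w_{0,j}\sqrt{\Sigma_{jj}}\ge\rho.
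\end{align*}
Similarly, if $\rho_{\min}\ge\rho$, then $(\Sigma\hat w)_j/\sqrt{\Sigma_{jj}}\ge\rho\sum_{i\in J}\hat w_i\sqrt{\Sigma_{ii}}\ge\rho$ for each $j\in J$. So the second statement follows from the first.

Let
\begin{align*}
a=\frac{x}{\rho\sqrt{1+\rho^2}},\quad\text{so that}\quad\kappa(\rho)x=a(1+\rho^2).
\end{align*}
Consider the event $\mathcal E=\{S\ge a(1+\rho^2),\ \hat\rho\ge\rho\}$, and write $R=\sqrt\Lambda$ and $u=c^2$. On $\mathcal E$, we have $u\in[\rho^2,1]$. We also have $S\ge a$, which means that
\begin{align}\label{Ra}
R(R-a)\ge\hat k\ge1.
\end{align}
In particular, $R>a$, so the indicator in Proposition \ref{prop:exp} equals one on $\mathcal E$.

For $0\le y<1$, we have $\log(1-y)\ge-y-y^2/\{2(1-y)\}$. With $y=au/R$, the logarithm of the integrand in Proposition \ref{prop:exp} is therefore at least
\begin{align*}
u\Big(aR-\frac{a^2}2\Big)-\frac{\hat k\,au}R-\frac{\hat k\,a^2u^2}{2R(R-au)}\ \ge\ uaS-\frac{a^2u(1+u)}2\ \ge\ \frac{a^2u\,(1+2\rho^2-u)}2.
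\end{align*}
The first inequality uses (\ref{Ra}) and $u\le1$, and the second uses $S\ge a(1+\rho^2)$.

The last expression is concave in $u$. At $u=\rho^2$ it equals $x^2/2$, and at $u=1$ it equals $x^2/(1+\rho^2)\ge x^2/2$. Hence the integrand is at least $\exp(x^2/2)$ on $\mathcal E$, and Proposition \ref{prop:exp} gives $P(\mathcal E)\le\exp(-x^2/2)$. $\blacksquare$\medskip

\noindent\textbf{Proof of Corollary \ref{cor}:} The lower bound follows from Theorem \ref{thm:lower}(i), and the upper bound from Theorem \ref{thm:upper}. We have $z_\alpha/\sqrt{2\log(1/\alpha)}\to1$ as $\alpha\to0$. If Theorem \ref{thm:upper} held with a constant $\kappa'$ in place of $\kappa(\rho)$, then $\kappa(\rho)z_\alpha\le\kappa'\sqrt{2\log(1/\alpha)}$ for all $\alpha<1/2$, which forces $\kappa'\ge\kappa(\rho)$. $\blacksquare$\medskip

\noindent\textbf{Proof of Proposition \ref{prop:power}:} Fix the noise matrix $U$. Let $\Pi^\circ$ be the projection onto the orthogonal complement of the columns of $M^\circ$, and put $\xi=\Pi^\circ(m+Uw^\circ)$. Choose $v$ with $M^\circ v=-(I_T-\Pi^\circ)Uw^\circ$. For large $h$, the vector $w_h=w^\circ+v/h$ is nonnegative. Moreover, $w_h'\Sigma w_h\to1$ and $Xw_h\to\xi$. Hence $\limsup\Lambda\le\|\xi\|^2$.

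Since $\W$ is compact, $hM^\circ\hat w$ then stays bounded. The only point of $\W$ in the kernel of $M^\circ$ is $w^\circ$, so $\hat w\to w^\circ$. It follows that $\Lambda\ge\|\Pi^\circ X\hat w\|^2\to\|\xi\|^2$.

The variable $\|\xi\|^2$ has the stated noncentral chi-squared law, because $Uw^\circ\sim N(0,I_T)$, $\Pi^\circ$ has rank $T-p+1$, and $\Pi^\circ m=m$. Finally, all entries of $\hat w$ are eventually positive, and $X$ has rank $p$ almost surely for each $h$. Thus $P\{\hat k=T-p+1\}\to1$. $\blacksquare$

\end{document}
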